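\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\Sd}{\mathsf{S}^\bullet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{The large $N$ index of M2-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The superconformal index of $N$ M2-branes is an explicit sum of matrix integrals over monopole sectors. Holography predicts that it converges to the index of gravitons on $AdS_4\times S^7/\Z_k$, and S.~Kim tested this in sectors of small flux. We prove the prediction in all sectors, for the ABJM theory at every level and for the ADHM theory with any number of flavors.
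\end{abstract}

\section{Introduction}

\subsection{}

A stack of $N$ M2-branes at the tip of a cyclic quotient of $\C^4$ is described by a three-dimensional gauge theory. The basic examples are the Chern--Simons theory of Aharony, Bergman, Jafferis, and Maldacena \cite{ABJM}, and the ADHM theory, a $U(N)$ theory with one adjoint and $l$ fundamental hypermultiplets. The superconformal index of either theory is given by an explicit formula \cite{Kim,IY}, in which one sums over magnetic fluxes and integrates over the unbroken gauge group. All statements in this paper concern the formal power series defined by these formulas.

Holography predicts their limit as $N\to\infty$. It should be the plethystic exponential of a rational function, the single-graviton index of 11-dimensional supergravity computed in \cite{BBMR}. The fluxes stand for momentum along the M-theory circle, so the prediction tests the emergence of the eleventh dimension.

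\subsection{}

The sector of zero flux is a Gaussian integral, and Bhattacharya and Minwalla matched it with gravity \cite{BM}. Kim \cite{Kim} showed that the full ABJM limit is the product of this sector and two sums, over positive and over negative fluxes. He compared these sums with gravity for a few units of flux. Related theories were tested in \cite{IYY}, and finite $N$ expansions may be found in \cite{AFI,HNO}. To our knowledge, the equality has remained unproved beyond such checks. The difficulty is that a sector of flux $n$ is a sum over partitions of $n$, whose individual terms do not resemble the answer.

\subsection{}

Theorem \ref{t_main} below establishes the prediction for both theories. More precisely, the index of $N$ branes equals the graviton index through degree $N$, where the coordinates of $\C^4$ have degree one. For branes in flat space this range is optimal. The corrections beyond it are conjecturally given by M5-branes \cite{AFI}, and we do not treat them.

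\subsection{}

Our method comes from the computation of the 2-leg K-theoretic vertex by Kononov, Okounkov, and Osinenko \cite{KOO}, which builds on Okounkov's proof of Nekrasov's formula \cite{Ok}. There, a count is determined by two constraints. \emph{Factorization} along a noncompact direction restricts its poles once a plethystic exponential is taken out. \emph{Rigidity}, that is, control of the behavior at infinity of the torus, reduces what is left to a limiting case.

To apply this, we read the partitions in the flux sum as Jordan types of a nilpotent matrix. That matrix joins the three loops of the ADHM quiver, and the sum becomes a K-theoretic count of points in $\C^4$. The count has an $S_4$ symmetry which is invisible in the gauge theory, and this symmetry supplies the rigidity.

\subsection{}

The closest earlier result on the fourfold side is Nekrasov's magnificent four formula \cite{Nek}, proved by Kool and Rennemo \cite{KR} and again in \cite{CY4}. Our Theorem \ref{t_C4} is an unframed counterpart of it, of the kind expected from D0-brane quantum mechanics \cite{MNS}. We prove it directly. Like \cite{KR}, we use factorization together with the isotropic section formed by the commutators of four matrices. The associated spinor complex goes back to \cite{PV}; see also \cite{OT}.

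The ABJM theory leads in the same way to the product of the conifold and a line. In Section \ref{s_con} we show that the Chern--Simons term resolves the conifold, which reduces this case to two copies of $\C^4$.

\section{The indices and the theorem}

\subsection{Plethystic notation}

We use variables $t_1,\dots,t_4$ of degree one, allow their square roots, and put
$$
q=t_1t_2t_3t_4\,.
$$
Let $\Psi_n$ raise all variables to the $n$th power, and let $E\mapsto E^*$ invert them. We write $\Sd f=\exp\sum_{n\ge1}\frac1n\Psi_nf$. For the character $E$ of a finite-dimensional representation of a torus,
\begin{equation}\label{flip}
\Sd(-E^*)=(-1)^{\rk E}(\det E)^{-1}\,\Sd(-E)\,.
\end{equation}
For a reductive group $G$, the symbol $\int_G$ denotes the Haar integral over a maximal compact subgroup, applied coefficient by coefficient. Representations and their characters share the same letter.

\subsection{Gauge theory}

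\subsubsection{}

We consider two quivers, in which each arrow $\alpha$ has a weight $t_\alpha$.

The \emph{ADHM quiver} has one vertex and three loops, of weights
$$
(x_1,x_2,x_3)=(t_1,\,t_2,\,t_3t_4)\,.
$$
The \emph{ABJM quiver} has two vertices, two arrows $1\to2$ of weights $t_1,t_2$, and two arrows $2\to1$ of weights $t_3,t_4$. In both cases we form the matrix
$$
\sM_{uv}=\delta_{uv}-\frac1{1-q}\Big(\sum_{\alpha:u\to v}t_\alpha-\sum_{\alpha:v\to u}\frac q{t_\alpha}\Big)\,.
$$
For the first and the second quiver, respectively,
\begin{equation}\label{detM}
\sM=\frac{\prod_i(1-x_i)}{1-q}\,,\qquad
\det\sM=\frac{\prod_{i=1,2}\prod_{j=3,4}(1-t_it_j)}{(1-q)^2}\,.
\end{equation}

\subsubsection{}

A \emph{flux} $m$ is a collection of integers $m_{v,1},\dots,m_{v,N}$ at each vertex $v$, taken up to permutation. Let $G_m\subset\prod_vGL(N)$ be its centralizer, $\fg_m$ the adjoint character of $G_m$, and $s_{v,i}$ the coordinates on the diagonal torus. We set
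$$
f_m=\fg_m-\sum_{u,v}\sM_{uv}\sum_{i,j}q^{|m_{u,i}-m_{v,j}|/2}\,\frac{s_{u,i}}{s_{v,j}}\,.
$$
Every term of $f_m$ has positive degree.

\subsubsection{}

Let $Y=y_1+\dots+y_l$, where the $y_i$ have degree zero, and let
$$
\beta=\frac{(t_1t_2)^{1/2}(1-t_3t_4)}{1-q}\,,\qquad m_\pm=\sum_i\max(\pm m_i,0)\,.
$$
The ADHM index with $l\ge1$ flavors is
$$
I^{\rm ADHM}_N=\sum_mt_3^{\,lm_+}t_4^{\,lm_-}\int_{G_m}\Sd\Big(f_m+\beta\sum_iq^{|m_i|/2}\big(Y^*s_i+Ys_i^{-1}\big)\Big)\,.
$$
The ABJM index at level $k\ge1$ is
$$
I^{\rm ABJM}_N=\sum_mq^{\epsilon(m)/2}\int_{G_m}\prod_is_{2,i}^{\,km_{2,i}}s_{1,i}^{-km_{1,i}}\ \Sd f_m\,,
$$
where
$$
\epsilon(m)=\sum_{i,j}|m_{1,i}-m_{2,j}|-\frac12\sum_v\sum_{i,j}|m_{v,i}-m_{v,j}|\,.
$$
These are the formulas of \cite{Kim,HNO} in our variables. In the second one, the ratio $t_1t_2/t_3t_4$ replaces the usual fugacity for the total flux. Convergence of both sums will be seen in Section \ref{s_gauss}.

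\subsection{Gravitons}

\subsubsection{}

The single-graviton index of $AdS_4\times S^7$ is \cite{BBMR,AFI}
$$
\sg=\frac1{(1-q)^2}\prod_{i=1}^4\frac{1-q/t_i}{1-t_i}-\frac{1-q+q^2}{(1-q)^2}\,.
$$
The value of $(1-t_1)\,\sg$ at $t_1=1$ is $F(t_2,t_3,t_4)$, where
$$
F(x_1,x_2,x_3)=\frac{(1-x_1x_2)(1-x_1x_3)(1-x_2x_3)}{(1-x_1)(1-x_2)(1-x_3)(1-x_1x_2x_3)}\,.
$$

\subsubsection{}

The two theories correspond to two circle actions on $\C^4$. We expand
$$
\sg(\zeta t_1,\zeta t_2,t_3/\zeta,t_4/\zeta)=\sum_{j\in\Z}\zeta^j\sg_j\,,\qquad
\sg(t_1,t_2,\zeta t_3,t_4/\zeta)=\sum_{j\in\Z}\zeta^j\sg'_j\,.
$$
Partial fractions in $\zeta$ give, for $j>0$,
\begin{align}
\sg_j&=t_1^{\,j}F(t_2/t_1,t_1t_3,t_1t_4)+t_2^{\,j}F(t_1/t_2,t_2t_3,t_2t_4)\,,\label{gj}\\
\sg'_j&=t_3^{\,j}F(x_1,x_2,x_3)\,,\qquad \sg'_{-j}=t_4^{\,j}F(x_1,x_2,x_3)\,.\label{gj2}
\end{align}
The series $\sg_{-j}$ is obtained from $\sg_j$ by exchanging $(t_1,t_2)$ with $(t_3,t_4)$. The constant terms are
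\begin{equation}\label{g0}
\sg_0=\sum_{i=1,2}\sum_{j=3,4}\frac{t_it_j}{1-t_it_j}-\frac{2q}{1-q}\,,\qquad
\sg'_0=\sum_{i=1}^3\frac{x_i}{1-x_i}-\frac q{1-q}+\frac{\beta^2}{\sM}\,.
\end{equation}

\subsection{Main result}

\begin{thm}\label{t_main}
For all $N,k,l\ge1$, modulo terms of degree greater than $N$,
\begin{align}
I_N^{\rm ADHM}&\equiv\Sd\Big(\sum_{j\in l\Z}\sg'_j+(YY^*-1)\,\frac{\beta^2}{\sM}\Big)\,,\label{mainADHM}\\
I_N^{\rm ABJM}&\equiv\Sd\Big(\sum_{j\in k\Z}\sg_j\Big)\,.\label{mainABJM}
\end{align}
In particular, the right-hand sides are the limits of the indices as $N\to\infty$.
\end{thm}

The last term in \eqref{mainADHM} is the expected contribution of the $SU(l)$ gauge multiplet on the singular locus of $S^7/\Z_l$. For $k=l=1$, both right-hand sides equal $\Sd\sg$. In that case, setting $t_2=t_3=t_4=0$ turns both indices into $\prod_{j\le N}(1-t_1^j)^{-1}$, so the range of degrees cannot be improved.

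\section{Proof for the ADHM theory}

Sections \ref{s_gauss}--\ref{s_spin} treat the two quivers together.

\subsection{Removing the zero fluxes}\label{s_gauss}

\subsubsection{}

Let $\mu=(\mu_v)$ be a tuple of partitions, one for each vertex, and put $n_v=|\mu_v|$. Viewing $\mu$ as a positive flux defines $G_\mu$, $\fg_\mu$, and variables $s_{v,i}$, one for each part. We define
\begin{align}
V_v&=\sum_is_{v,i}\,\frac{q^{\mu_{v,i}/2}-q^{-\mu_{v,i}/2}}{q^{1/2}-q^{-1/2}}\,,\label{Vmu}\\
H_{uv}&=\sum_{i,j}\frac{s_{u,i}}{s_{v,j}}\,q^{|\mu_{u,i}-\mu_{v,j}|/2}\,\frac{1-q^{\min(\mu_{u,i},\mu_{v,j})}}{1-q}\,,\notag
\end{align}
and $h_{uv}=\rk H_{uv}$. The Clebsch--Gordan rule gives the first of the identities
\begin{equation}\label{CG}
(1-q^{-1})V_uV_v^*=H_{uv}-q^{-1}H_{vu}^*\,,\qquad
\det H_{uv}\,\det H_{vu}=q^{\,n_un_v-h_{uv}}\,,
\end{equation}
and the second is its determinant. In terms of the transposed partitions, $h_{uv}=\sum_r\mu'_{u,r}\mu'_{v,r}$. Hence $h_{vv}\equiv n_v\bmod 2$, and for the ABJM quiver
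$$
\epsilon(\mu):=h_{11}+h_{22}-2h_{12}\ge0\,.
$$

\subsubsection{}

Let
$$
\omega_\mu=\Sd\Big(\fg_\mu-(1-q)\sum_{u,v}\sM_{uv}H_{uv}\Big)\,,\qquad L=\frac{\det V_2}{\det V_1}\,.
$$
For the ADHM and the ABJM quiver, respectively, we set
$$
K(z)=\sum_nK_nz^n=\sum_\mu z^{|\mu|}\int_{G_\mu}\omega_\mu\,,\qquad
K^\pm=\sum_\mu q^{\epsilon(\mu)/2}\int_{G_\mu}L^{\pm k}\,\omega_\mu\,.
$$
Half-integer powers of $q$ disappear from $K_n$ on integration, so $K_n\in\Z[[x_1,x_2,x_3]]$. Only terms with $n_1=n_2$ contribute to $K^\pm$, by invariance under scalars. We write $K^+_n$ for the part with $n_1=n_2=n$.

The following factorization is due to Kim \cite{Kim}. We include the proof in order to control the error.

\begin{prop}\label{p_gauss}
Modulo terms of degree greater than $N$,
\begin{align*}
I_N^{\rm ADHM}&\equiv\Sd\big(\sg_0'+(YY^*-1)\beta^2/\sM\big)\,K(t_3^l)\,K(t_4^l)\,,\\
I_N^{\rm ABJM}&\equiv\Sd(\sg_0)\,K^+K^-\,.
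\end{align*}
\end{prop}

\begin{proof}
Let $\mu^+$ and $\mu^-$ be the positive and negative parts of a flux $m$. We have $|a-b|=|a|+|b|-2\min(|a|,|b|)$ if $ab>0$, and $|a-b|=|a|+|b|$ otherwise. Therefore $\epsilon(m)=\epsilon(\mu^+)+\epsilon(\mu^-)$.

Let $\ell_v$ be the number of nonzero entries of $m$ at $v$, and let $P_v$ be the sum of the $N-\ell_v$ variables $s_{v,i}$ of zero flux. By orthogonality of Schur functions, the Haar moments of the $\Psi_nP_v$ of degree at most $N-\ell_v$ in $P_v$ are those of independent complex Gaussians of variance $n$.

We first check that replacing all moments by the Gaussian ones changes only terms of degree greater than $N$. In the ADHM case, each occurrence of $P$ costs at least one unit of degree, and the prefactor has degree at least $\ell$. In the ABJM case, each occurrence of a variable at the vertex $v$ costs at least one unit of degree. Invariance under the center of $G_m$ forces the variables of nonzero flux at $v$ to occur at least $k\sum_i|m_{v,i}|\ge\ell_v$ times. In both cases, a term of degree greater than $N-\ell_v$ in $P_v$ thus has total degree greater than $N$. The same estimates prove convergence, and allow us to add the sectors with $\ell_v>N$.

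Now put
$$
U_v=\sum_{m_{v,i}\ne0}q^{|m_{v,i}|/2}s_{v,i}\,,\qquad
U'_v=\sum_{m_{v,i}\ne0}q^{|m_{v,i}|/2}s_{v,i}^{-1}\,.
$$
In matrix notation, the part of the exponent that involves $P$ is
$$
P(1-\sM)P^*+PJ+J'P^*\,,\qquad J=\beta Y^*-\sM U'\,,\quad J'=\beta Y-U\sM\,,
$$
with $\beta=0$ in the ABJM case. The Gaussian average of its plethystic exponential is $\prod_n\det(\Psi_n\sM)^{-1}\cdot\Sd(J'\sM^{-1}J)$, where
$$
J'\sM^{-1}J=YY^*\beta^2/\sM-\beta(Y^*U+YU')+U\sM U'\,.
$$
The middle term cancels the remaining contribution of the flavors. The last term replaces each $q^{|a-b|/2}$ in $f_m$ by $q^{|a-b|/2}-q^{(|a|+|b|)/2}$. This difference vanishes when $ab<0$, and otherwise produces $(1-q)H_{uv}$. The integrand therefore splits as $\omega_{\mu^+}\omega_{\mu^-}$. The product of determinants is evaluated by \eqref{detM} and \eqref{g0}.
\end{proof}

\subsubsection{}

In view of \eqref{gj2}, formula \eqref{mainADHM} follows from the next statement, which occupies the rest of this section.

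\begin{thm}\label{t_C4}
$\displaystyle K(z)=\Sd\Big(\frac z{1-z}\,F(x_1,x_2,x_3)\Big)$.
\end{thm}

\subsubsection{Example}

The definition gives $K_1=F$. The coefficient of $x_1x_2x_3$ in $K_3$ receives the contributions $1,-2,-2$ from the partitions $(1,1,1),(2,1),(3)$. Their sum $-3$ is the coefficient of this monomial in $F+F^2+\mathsf S^3F$, as the theorem requires.

\subsection{Nilpotent orbits}

\subsubsection{}

Fix vector spaces $V_v$ of dimensions $n_v$, and let $G=\prod GL(V_v)$ have Lie algebra $\fg$. For a representation $\Phi$ of $G$, the series
$$
\langle\Phi\rangle_x=\int_G\Phi\,\Sd(x\fg)
$$
is the Hilbert series of a finitely generated $\C[\fg]^G$-module. It is therefore a rational function of $x$, with poles only at roots of unity. The next lemma is a geometric form of the residue calculus for strings in \cite{HO}.

\begin{lem}\label{l_orb}
The expansion of $\langle\Phi\rangle_{1/q}$ at $q=0$ is
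$$
\sum_\mu c_\mu\int_{G_\mu}\Phi\ \Sd\Big(\fg_\mu-(1-q)\sum_vH_{vv}\Big)\,,\qquad
c_\mu=\prod_v(-1)^{n_v}q^{(n_v^2+h_{vv})/2}\,.
$$
Here the sum is over $\mu$ with $|\mu_v|=n_v$, and $\Phi$ is evaluated on the characters \eqref{Vmu}.
\end{lem}

\begin{proof}
For a finitely generated graded module over a positively graded polynomial ring, the Euler characteristic of the local cohomology at the origin is the expansion of the Hilbert series at infinity. It is enough to check this on free modules. Thus we must compute the $G$-invariant local cohomology of $\cO_\fg\otimes\Phi$ along the nilpotent cone.

Filter the cone by orbits. An orbit $O$ with normal bundle $\mathsf N$ contributes
$$
(-1)^{\rk\mathsf N}\,\chi\big(O,\Phi\otimes\det\mathsf N\otimes\Sd\mathsf N\big)^G\,.
$$
Let $e\in O$ have Jordan type $\mu$. Combine the scaling of $\fg$ with a Jacobson--Morozov cocharacter so as to fix $e$. Then $V_v$ has character \eqref{Vmu}. The centralizer of $e$ has Levi subgroup $G_\mu$, the dual of its Lie algebra has character $\sum H_{vv}$, and $\mathsf N_e=q\sum H_{vv}$.

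Invariant cohomology on $O$ is the group cohomology of the centralizer. Its Euler characteristic is obtained by multiplying by $\Sd(\fg_\mu-\sum H_{vv})$ and integrating over $G_\mu$. Finally, $(-1)^{\rk\mathsf N}\det\mathsf N_e=c_\mu$ by \eqref{CG}. Each power of $q$ receives finitely many contributions, because all weights of $\mathsf N_e$ have positive degree in $q$.
\end{proof}

\subsubsection{}

Take all $n_v=n$, introduce a new variable $x_0$, and define
\begin{equation}\label{Zn}
Z_n=\int_GL^k\,\Sd\Big(x_0\,\fg+(1-x_0)\sum_{\alpha:u\to v}t_\alpha V_uV_v^*\Big)\,.
\end{equation}
The factor $L^k$ is omitted for the ADHM quiver. This is a power series in the $t_\alpha$ whose coefficients are rational in $x_0$.

Put $x_0=1/q$, treating $q$ for the moment as an independent variable. Lemma \ref{l_orb} and \eqref{CG} express $Z_n$ as
\begin{equation}\label{Zexp}
\sum_\mu c_\mu\int_{G_\mu}L^k\,\Sd\Big(\fg_\mu-(1-q)\sum_vH_{vv}+\sum_{\alpha:u\to v}t_\alpha\big(H_{uv}-q^{-1}H^*_{vu}\big)\Big)\,.
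\end{equation}
The terms $-q^{-1}H^*_{vu}$ contribute a polynomial factor, so the powers of $q$ in \eqref{Zexp} are bounded below. We may thus substitute $q=\prod_\alpha t_\alpha$. We denote the result by $Z_n|_\bT$, where $\bT$ is the torus $x_0\prod t_\alpha=1$.

\begin{prop}\label{p_KZ}
The series $q^{n^2}Z_n|_\bT$ equals $K_n$ for the ADHM quiver and $K_n^+$ for the ABJM quiver.
\end{prop}

\begin{proof}
Apply \eqref{flip} to $E=(q/t_\alpha)H_{vu}$ for every arrow. This turns the plethystic exponential in \eqref{Zexp} into $\omega_\mu$ times
$$
\prod_{\alpha:u\to v}(-1)^{h_{uv}}(t_\alpha/q)^{h_{uv}}(\det H_{vu})^{-1}\,.
$$
By \eqref{CG}, this factor is $(-1)^nq^{-(3n^2+h_{11})/2}$ for the first quiver and $q^{-2n^2-h_{12}}$ for the second. Multiplying by $c_\mu$ gives $q^{-n^2}$ and $q^{-n^2+\epsilon(\mu)/2}$, respectively.
\end{proof}

\subsection{The spinor complex}\label{s_spin}

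\subsubsection{}

Let $\Rep$ be the space of representations $(X_\alpha)$ of the quiver on the $V_v$, and let $\bA=\fg\oplus\Rep$. We write $X_0=(X_{0,v})$ for the component in $\fg$. The entries of $X_0$ and $X_\alpha$ have weights $x_0$ and $t_\alpha$. The two quivers carry the potentials
$$
\cW=\tr X_1[X_2,X_3]\,,\qquad\cW=\tr\,(X_4X_2X_3X_1-X_3X_2X_4X_1)\,,
$$
both of weight $q$.

Fix a finite set of homogeneous invariant polynomials $f$ that includes $\tr X_{0,v}^j$ for all $v$ and $1\le j\le n$. Take an odd variable $\eta_f$ of the same weight as each $f$. Take also odd variables $\xi_\alpha$ that transform as the entries of $[X_0,X_\alpha]$. On
$$
\cC=\cO_\bA\otimes\Lambda[\xi,\eta]\otimes L^k
$$
consider the operators
$$
d'=\sum_\alpha[X_0,X_\alpha]\frac\partial{\partial\xi_\alpha}+\sum_ff\frac\partial{\partial\eta_f}\,,\qquad
d''=\sum_\alpha\frac{\partial\cW}{\partial X_\alpha}\,\xi_\alpha\,,
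$$
with summation over matrix entries understood. Each squares to zero, and they anticommute because $\cW$ is $G$-invariant. So $d=d'+d''$ makes $\cC$ a $\Z/2$-graded complex. The operator $d'$ preserves all weights, while $d$ preserves the weights of $\bT$.

The operators $\xi$, $\partial/\partial\xi$, and $\eta$ are homotopies which show that $(\cC,d)$ is locally contractible off the locus
\begin{equation}\label{supp}
[X_0,X_\alpha]=0\,,\qquad \partial\cW/\partial X_\alpha=0\,,\qquad f=0\,.
\end{equation}
The character of the $G$-invariant global sections of $\cC$, taken with signs, is
\begin{equation}\label{chiC}
Z_n\prod_f(1-\textup{weight of }f)\,.
\end{equation}

\subsubsection{}

For the ABJM quiver, let $\bU\subset\bA$ be the open set on which the binary form $\det(aX_1+bX_2)$ is not identically zero. This form identifies the quotient of the corresponding set of pairs $(X_1,X_2)$ with $\bP^n$. It follows that the invariant cohomology of $\cC$ on $\bU$ is finite-dimensional in each degree with respect to $x_0,t_3,t_4$.

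\begin{lem}\label{l_spec}
On $\bA$, and also on $\bU$, the $G$-invariant hypercohomology of $(\cC,d')$ has bounded degree in $x_0$. Setting $x_0=1/q$ in its Euler characteristic gives the $\bT$-equivariant Euler characteristic of the $G$-invariant hypercohomology of $(\cC,d)$.
\end{lem}

\begin{proof}
On the support of the homology of $d'$, the operator $X_0$ is nilpotent and commutes with all arrows. The ring $\C[\bA]^G$ is generated by traces of cycles \cite{LP}, and those that contain $X_0$ vanish on this support. They therefore act nilpotently on the invariant homology, which is a finitely generated module. This bounds the degree in $x_0$.

The set $\bU$ is covered by finitely many charts on which some $aX_1+bX_2$ is invertible. On such a chart we identify $V_1$ with $V_2$, and the same argument applies.

Consequently, the hypercohomology of $d'$ has finite-dimensional $\bT$-weight spaces. It is the first page of a spectral sequence for $d'+d''$. This sequence converges in finitely many steps, since only finitely many exterior and cohomological degrees occur. The Euler characteristic in each $\bT$-weight is the same on every page.
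\end{proof}

\subsubsection{}

We return to the ADHM quiver. Now $\bT=\{x_0x_1x_2x_3=1\}$ is the maximal torus of $SL(4)$, and the Weyl group $S_4$ permutes the $x_i$. Let
$$
\Delta=(1-x_1x_2)(1-x_1x_3)(1-x_2x_3)\,.
$$

\begin{prop}\label{p_S4}
For $n\ge1$, the series $K_n$ is an $S_4$-invariant rational function on $\bT$ of the form
$$
K_n=\frac{\Delta\cdot(\textup{Laurent polynomial})}{\prod_{i=0}^3\prod_{j=1}^n(1-x_i^j)}\,.
$$
\end{prop}

\begin{proof}
Take for $f$ the functions $\tr X_i^j$ with $0\le i\le3$ and $1\le j\le n$. Then \eqref{supp} is the locus of four commuting nilpotent matrices, which maps to one point of $\bA/\!/G$. So the invariant homology of $d$ is finite-dimensional. By \eqref{chiC}, Lemma \ref{l_spec}, and Proposition \ref{p_KZ}, its Euler characteristic times $x_0^{-n^2}$ is
\begin{equation}\label{num}
K_n\prod_{i,j}(1-x_i^j)\,.
\end{equation}
Hence \eqref{num} is a Laurent polynomial.

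Commutators are traceless, so $d$ does not involve the three variables $\tr\xi_\alpha$. Their exterior algebra splits off $\cC$ as a tensor factor, and the other factor has the same support. Thus \eqref{num} is divisible by $\prod_{\alpha}(1-x_0x_\alpha)$, which equals $\Delta$ up to a unit.

It remains to prove the symmetry. The space $\fg\otimes\Lambda^2\C^4$ carries a $G\times SL(4)$-invariant quadratic form, given by the trace and the wedge product. The $\xi_\alpha$ span a maximal isotropic subspace of it, with determinant $x_0^{2n^2}$. Therefore $\Lambda[\xi]\otimes x_0^{-n^2}$ is its spin module. Since $SL(4)$ is connected and simply connected, it acts on this module, preserving parity and commuting with $G$.

The part of $d$ that involves $\xi$ is Clifford multiplication by the $SL(4)$-equivariant section with components $[X_i,X_j]$. The normalizer of $\bT$ permutes the functions $\tr X_i^j$ up to scalars, and we let it act on the $\eta_f$ in the same way. It then acts on the homology of $\cC\otimes x_0^{-n^2}$. So \eqref{num} is $S_4$-invariant.
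\end{proof}

\subsection{Factorization}

\subsubsection{}

We use the following result \cite[Lemma 5.3.4]{Ok}. Let $\cF_p$, $p\ge0$, be $\Z/2$-graded equivariant coherent sheaves on the symmetric powers $S^pC$ of a variety $C$, with $\cF_0=\C$. Suppose that, over pairs of cycles with disjoint supports, we are given associative and commutative isomorphisms $\cF_{p+p'}\cong\cF_p\boxtimes\cF_{p'}$. Then
$$
\sum_p w^p\chi(\cF_p)=\Sd\chi(C,\mathscr G)
$$
for some $\mathscr G\in wK_{\rm eq}(C)[[w]]$.

\subsubsection{}

Define $F_n$ by $K(z)=\Sd\big(\sum_{n\ge1}F_nz^n\big)$.

\begin{prop}\label{p_fact}
As a series in $x_2$ and $x_3$, the function $(1-x_1)F_n$ has coefficients that are Laurent polynomials in $x_1$.
\end{prop}

\begin{proof}
Let $E_r$ be a vector space whose dimension is the number of parts of $\mu$ equal to $r$, so that $G_\mu=\prod_rGL(E_r)$. Since $(1-q)\sM=\prod(1-x_i)$, we have
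$$
\omega_\mu=\Sd\Big(x_1\fg_\mu+(1-x_1)\sum_{r,r'}e_{rr'}E_rE_{r'}^*\Big)\,,
$$
where
$$
e_{rr'}=\delta_{rr'}-(1-x_2)(1-x_3)\,q^{|r-r'|/2}\,\frac{1-q^{\min(r,r')}}{1-q}\,.
$$
Every monomial of $e_{rr'}$ has positive degree in $(x_2,x_3)$. We regard $e_{rr'}$ as a $\Z/2$-graded representation of the torus.

Let $(A_r)$ be the coordinates on $\fg_\mu$, of weight $x_1$. On $\fg_\mu$ consider the two-term complex
$$
\mathscr E=\bigoplus_{r,r'}e_{rr'}\otimes\Big[x_1E_r\otimes E_{r'}^*\xrightarrow{\ \phi\,\mapsto\,A_r\phi-\phi A_{r'}\ }E_r\otimes E_{r'}^*\Big]\,.
$$
Then $\int\omega_\mu$ is the invariant Euler characteristic of $\Sd\mathscr E$. In each degree with respect to $(x_2,x_3)$, this is a bounded complex of vector bundles.

Push its invariant homology forward to $S^p\C$, where $p=\sum\dim E_r$, by the map that records the eigenvalues of all the $A_r$. Let $\cF_p$ be the sum of these sheaves over all $\mu$ with $p$ parts, weighted by $z^{|\mu|}$. It is coherent in each degree with respect to $z,x_2,x_3$.

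When the eigenvalues are divided into two disjoint groups, each $E_r$ splits canonically into two sums of generalized eigenspaces. The off-diagonal part of $\mathscr E$ is then acyclic. This gives the required isomorphisms $\cF_{p+p'}\cong\cF_p\boxtimes\cF_{p'}$, and they are associative and commutative because the splitting is canonical.

We apply the quoted lemma degree by degree and set $w=1$, which is allowed since $p\le|\mu|$. The Euler characteristic of an equivariant coherent sheaf on the line $\C$ is a Laurent polynomial divided by $1-x_1$, and the proposition follows.
\end{proof}

\subsection{Rigidity}

We can now prove Theorem \ref{t_C4}. Each $F_n$ is a polynomial without constant term in the functions $\Psi_jK_{n'}$ with $n'\ge1$. By Proposition \ref{p_S4}, it is $S_4$-invariant, its poles lie on divisors where some $x_i$ is a root of unity, and its numerator is divisible by $\Delta$.

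By Proposition \ref{p_fact}, the function $(1-x_1)F_n$ has no pole along a divisor $x_1=\textup{const}$. By symmetry, the same is true for each $x_i$, including $x_0=1/q$. We conclude that
$$
F_n=\gamma_nF
$$
for a Laurent polynomial $\gamma_n$ on $\bT$. It is $S_4$-invariant, because $F=K_1$ is.

Both $F_n$ and $1/F$ are power series in $x_1,x_2,x_3$, so $\gamma_n$ is a polynomial in these variables. The transposition of $x_1$ and $x_0=(x_1x_2x_3)^{-1}$ reverses the sign of the exponent of $x_1$ in every monomial. Hence $\gamma_n$ does not depend on $x_1$, and likewise not on $x_2$ or $x_3$.

Finally, at $x_1=x_2=x_3=0$ we have $\omega_\mu=1$, so that
$$
K(z)=\sum_\mu z^{|\mu|}=\Sd\Big(\frac z{1-z}\Big)\,.
$$
Thus $\gamma_n=1$. This proves Theorem \ref{t_C4}, and with it \eqref{mainADHM}. \qed

\section{The ABJM theory and the resolved conifold}\label{s_con}

The product of the resolved conifold and a line has two torus-fixed points. The positive flux sum is the product of their contributions.

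\begin{thm}\label{t_con}
For $k\ge1$,
$$
\sum_nK^+_nz^n=K\big(zt_1^k;\,t_2/t_1,\,t_1t_3,\,t_1t_4\big)\;K\big(zt_2^k;\,t_1/t_2,\,t_2t_3,\,t_2t_4\big)\,,
$$
where the last three arguments of $K$ are substituted for $x_1,x_2,x_3$ in the rational functions $K_n$.
\end{thm}

\subsection{Restriction to the stable locus}

\subsubsection{}

Let $\bA^{ss}\supset\bU$ be the semistable locus for the character $L$. By King's criterion \cite{King}, it consists of the representations all of whose subrepresentations satisfy $\dim V'_1\le\dim V'_2$.

\begin{lem}\label{l_ss}
Every point of $\bA^{ss}$ that satisfies \eqref{supp} lies in $\bU$.
\end{lem}

\begin{proof}
The form $\det(aX_1+bX_2)$ is multiplicative in a Jordan--H\"older filtration, so we may assume that the representation is stable. For $i\in\{1,2\}$ and $j\in\{3,4\}$, the relations say that $X_0$ and the pair $(X_jX_i,X_iX_j)$ are endomorphisms of it. Hence they are scalars.

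If one of these pairs is nonzero, then the corresponding $X_i$ is invertible and we are done. Otherwise, the images of $X_3$ and $X_4$ span a subrepresentation with $V_2'=0$, which must vanish. So $(X_1,X_2)$ is a semistable Kronecker module with $\dim V_1=\dim V_2$. By Kronecker's classification, such a pencil is nonsingular.
\end{proof}

\subsubsection{}

We recall the quantization theorem \cite{Tel}, \cite[Theorem 3.29]{HL} in the form we need. The unstable strata of $\bA$ are indexed by cocharacters $\lambda$ with $\langle\lambda,L\rangle<0$. The stratum of $\lambda$ is swept out by points that have a limit under $\lambda(\tau)$ as $\tau\to0$. Write $\bA^{<0}$ and $\fg^{<0}$ for the parts of negative $\lambda$-weight. Suppose that, for each such $\lambda$, all $\lambda$-weights of
\begin{equation}\label{window}
\Phi\otimes\det\bA^{<0}\otimes(\det\fg^{<0})^{-1}
\end{equation}
are negative. Then $\cO\otimes\Phi$ has the same $G$-invariant cohomology on $\bA$ and on $\bA^{ss}$.

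\begin{prop}\label{p_res}
The complex $(\cC,d)$ has the same $G$-invariant hypercohomology on $\bA$ and on $\bU$.
\end{prop}

\begin{proof}
Take $\Phi=\Lambda[\xi,\eta]\otimes L^k$. Since $\bA=\fg\oplus\Rep$, the determinants in \eqref{window} reduce to $\det\Rep^{<0}$. The $G$-module $\Rep$ is self-dual, so this weight cancels the largest weight of $\Lambda[\xi]$. All weights of \eqref{window} are therefore at most $k\langle\lambda,L\rangle<0$, and we may pass from $\bA$ to $\bA^{ss}$. By Lemma \ref{l_ss}, the complex is locally contractible along $\bA^{ss}\setminus\bU$, so we may pass on to $\bU$.
\end{proof}

By Lemma \ref{l_spec}, we may now compute $Z_n|_\bT$ from the Euler characteristic of $\cC$ on $\bU$.

\subsection{Localization}

\subsubsection{}

Nonsingular pencils $(X_1,X_2)$ modulo $G$ form the stack of torsion sheaves of length $n$ on $\bP^1$. We push forward to $S^n\bP^1$, degree by degree in $x_0,t_3,t_4$, and apply equivariant localization there.

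The fixed points are the cycles $n'[0]+n''[\infty]$ with $n'+n''=n$. \'Etale locally near such a point, the stack is the product of the adjoint quotients of $\fg'=\mathfrak{gl}(V')$ and $\fg''=\mathfrak{gl}(V'')$, where $\dim V'=n'$ and $\dim V''=n''$. Their coordinates have weights $y'=t_2/t_1$ and $y''=t_1/t_2$, and
$$
V_1=V'+V''\,,\qquad V_2=t_1V'+t_2V''\,,\qquad L=t_1^{n'}t_2^{n''}\,.
$$
The local contribution of a tautological bundle is the Hilbert series of its covariants, read as a rational function of $y'$ and $y''$.

Apart from the variables $\eta$, the remaining directions of $\bA$ and the variables $\xi$ contribute $\Sd$ of
$$
x_0\big(V_1V_1^*+V_2V_2^*-(t_1+t_2)V_1V_2^*\big)+(1-x_0)(t_3+t_4)V_2V_1^*\,.
$$
The first bracket equals $(1-y')\fg'+(1-y'')\fg''$. Hence the fixed point contributes $t_1^{kn'}t_2^{kn''}$ times the integral \eqref{Zn}, without $L^k$, for an auxiliary quiver with two vertices. This quiver has
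\begin{itemize}
\item loops of weights $y',\,t_1t_3,\,t_1t_4$ at $V'$, and $y'',\,t_2t_3,\,t_2t_4$ at $V''$;
\item arrows $V'\to V''$ of weights $t_1t_3,\,t_1t_4$, and $V''\to V'$ of weights $t_2t_3,\,t_2t_4$.
\end{itemize}

\subsubsection{}

We evaluate this integral by formula \eqref{Zexp}, which holds for any quiver and any dimensions. Let us check that this is compatible with the rational continuation in $y'$ and $y''$.

Keep these two variables independent at first. The coefficient of a monomial in $t_3,t_4$ comes from a finite Koszul complex supported on a pair of commuting matrices at each vertex. It is therefore a polynomial in $x_0,y',y''$ divided by factors $1-x_0^j$, $1-(y')^j$, and $1-(y'')^j$. So the expansion in $q=1/x_0$ commutes with the continuation.

In \eqref{Zexp}, the coefficient of a monomial in $q,t_3,t_4$ is the integral of $\Sd(y'\fg_{\mu'}+y''\fg_{\mu''})$ against a Laurent polynomial, where $\mu'$ and $\mu''$ here denote the partitions at the two vertices. This integral is rational in $y',y''$, and the powers of $q$ are bounded below. We may thus specialize $y'$, $y''$, and $q=t_1t_2t_3t_4$ under the integral sign.

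\subsubsection{}

Label the two auxiliary vertices by $1$ and $2$. After the specialization, the four arrows between them contribute $E-E^*$ to the exponent in \eqref{Zexp}, where
$$
E=(t_3+t_4)(t_1H_{12}+t_2H_{21})\,.
$$
The rank of $E$ is even, and $\det E=q^{2n'n''}$ by \eqref{CG}. So \eqref{flip} gives
$$
\Sd(E-E^*)=q^{-2n'n''}\,.
$$
The two vertices thus decouple. At each of them, the three loop weights have product $q$, and Proposition \ref{p_KZ} applies. We obtain
$$
Z_n|_\bT=\sum_{n'+n''=n}t_1^{kn'}t_2^{kn''}\,q^{-(n'+n'')^2}\,K_{n'}(y',t_1t_3,t_1t_4)\,K_{n''}(y'',t_2t_3,t_2t_4)\,.
$$
Since $K_n^+=q^{n^2}Z_n|_\bT$, this proves Theorem \ref{t_con}. \qed

\subsection{End of the proof of Theorem \ref{t_main}}

Theorems \ref{t_C4} and \ref{t_con}, combined with \eqref{gj}, give
$$
\sum_nK_n^+z^n=\Sd\Big(\sum_{r\ge1}z^r\sg_{kr}\Big)\,.
$$
Since $\sg_{j}$ has degree at least $|j|$, we may set $z=1$. Exchanging the two vertices of the ABJM quiver exchanges $(t_1,t_2)$ with $(t_3,t_4)$ and $L$ with $L^{-1}$. Hence $K^-=\Sd\big(\sum_{r\ge1}\sg_{-kr}\big)$. Substituting both expressions into Proposition \ref{p_gauss} yields \eqref{mainABJM}. \qed

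\end{document}
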